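\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage[linesnumbered,boxed,vlined]{algorithm2e}
\DontPrintSemicolon
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sav}{\mathrm{sav}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\rp}{\textsf{Register Program}}

\title{Optimal Two-Way Search Trees Take Cubic Time!}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-way comparison search tree identifies a query by equality tests and order tests. Knuth's algorithm optimizes the three-way analogue in $O(n^2)$ time. For two-way trees with arbitrary weights, the best known bound has been $O(n^4)$ since 2002.

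We determine the exponent of this problem for combinatorial algorithms. On the hardness side, we rule out combinatorial algorithms running in $O(n^{3-\epsilon})$ time under the Combinatorial Clique Conjecture, even for integer weights at most $n^5$. On the algorithmic side, we give a deterministic $O(n^3)$-time algorithm for arbitrary nonnegative weights. Both results hold with and without unsuccessful queries.
\end{abstract}

\section{Introduction}

A basic task in programming is to find out which of $n$ ordered values a query $q$ has, using only the yes/no tests ``$q=x$?'' and ``$q<x$?''. It arises when compilers generate dispatch code~\cite{CC99}, and it has been studied as a restricted game of twenty questions~\cite{DFGM17}. A strategy for this task is a \emph{two-way comparison search tree} (2WCST). Given the frequency of each value, we want the tree that makes the fewest tests on average.

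Two neighboring problems have been well understood since 1971. If a single comparison has the three outcomes $<$, $=$ and $>$, Knuth's algorithm finds an optimal tree in $O(n^2)$ time~\cite{Knuth71}. If only order tests are allowed, the Hu--Tucker algorithm~\cite{HT71} does so in $O(n\log n)$ time. Two-way trees, whose study Knuth also suggested~\cite[\S6.2.2]{Knuth98}, are more difficult. A failed equality test punches a hole in the set of remaining values, so subproblems are no longer intervals.

Spuler~\cite{Spuler94} conjectured that an equality test may always be applied to the heaviest remaining key. Anderson, Kannan, Karloff and Ladner~\cite{AKKL02} proved this when all queries are successful and obtained an $O(n^4)$-time algorithm. Chrobak, Golin, Munro and Young~\cite{CGMY22} simplified the algorithm and extended it to unsuccessful queries, with the same running time. Both dynamic programs have $\Theta(n^3)$ subproblems, given by an interval and a number of holes, and try $\Theta(n)$ order tests in each.

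Is the gap between $n^2$ and $n^4$ real? Atalig, Chrobak, Mousavian, Sgall and Vesel\'y~\cite{ACMSV23} investigated this question and showed that the quadrangle inequality behind Knuth's speedup fails for two-way trees. When the ratio $R$ of the largest weight to the smallest is moderate, the threshold theorems of~\cite{AKKL02,ACMSV23} limit the number of holes and give time $O(n^3\log(nR))$. To our knowledge, no better bound than $O(n^4)$ was known for arbitrary weights, and no lower bound excluded a quadratic algorithm.

\subsection{Our Contributions}
We answer the following two questions.
\begin{enumerate}
\item \textbf{Quadratic Algorithms:} Is there an analogue of Knuth's speedup for two-way trees?
\item \textbf{Subquartic Algorithms:} Can the $O(n^4)$ bound be improved for arbitrary weights?
\end{enumerate}
Our answer to the first question is negative, under a standard conjecture.

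\begin{restatable}{theorem}{thmComb}\label{thm:comb}
Suppose that for some $\epsilon>0$ a combinatorial algorithm computes the optimal cost of a 2WCST in $O(n^{3-\epsilon})$ time, for positive integer weights at most $n^5$. Then the Combinatorial Clique Conjecture is false.
\end{restatable}

The reduction also handles edge weights, and it applies to algorithms of any kind.

\begin{restatable}{theorem}{thmGen}\label{thm:gen}
Suppose that the optimal cost of a 2WCST with polynomially bounded integer weights can be computed in $O(n^c)$ time, where $c\ge1$. Then, for every fixed $k$, a minimum-weight $3k$-clique problem on $\nu$ vertices with polynomially bounded integer edge weights can be solved in $O(\nu^{c(k+3)})$ time.
\end{restatable}

\noindent For large $k$, any $c$ below the matrix multiplication exponent $\omega$ would beat the $\nu^{\omega k+o(1)}$ bound for \emph{unweighted} cliques~\cite{NP85}. We do not claim a cubic barrier for algebraic algorithms. Indeed, Alman and Vassilevska Williams~\cite{AV26} recently gave algebraic algorithms that beat exhaustive search for weighted cliques by a polynomial factor.

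Our reduction resembles the lower bounds of Bateni, Dhulipala, Gowda, Hershkowitz, Jayaram and \L\k{a}cki~\cite{BDGHJL24} for average linkage clustering. They attach rounds of padding leaves to a graph. The padding advances a counter, the cluster size, and is tuned so that competing merges tie. The input enters through small perturbations that break these ties. We carry this use of perturbations from a greedy process to an optimization problem. Our counter is a partial Kraft sum, and each round consists of padding leaves followed by one item that may be tied between two depths. The new ingredient is that an equality test can inspect and change a high bit of the counter while preserving the lower bits. This turns the counter into a stack, on which we check three cliques against each other in the pattern that Abboud, Backurs and Vassilevska Williams used for parsing~\cite{ABV15}.

Our answer to the second question is positive, and it matches \cref{thm:comb}.

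\begin{restatable}{theorem}{thmAlg}\label{thm:alg}
For arbitrary nonnegative weights, an optimal 2WCST can be computed deterministically in $O(n^3)$ time, using only additions, subtractions and comparisons on the weights.
\end{restatable}

\noindent The algorithm is independent of the reduction. It measures each tree by how much it saves over testing all keys one by one. The holes made above an order test and those made below it ought to be consistent, and this is why earlier algorithms keep track of holes. We prove that this constraint can be dropped, provided that one strips the holes adjacent to the test. What remains is a dynamic program over plain intervals.

\section{Preliminaries}\label{sec:prelim}

An instance consists of \emph{items} $1,\dots,n$ with weights $w_i\ge0$. Some items are \emph{keys} and the others are \emph{gaps}. There are two kinds of tests on a query item $q$. An \emph{equality test} asks whether $q=x$ for a key $x$. A \emph{cut} asks whether $q\le p$, where $p$ belongs to a given set of allowed boundaries.

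A \emph{search tree} for a nonempty set $S$ of items is a binary decision tree in which distinct items of $S$ reach distinct leaves. Its cost is $\sum_{i\in S}w_id_i$, where $d_i$ is the depth of the leaf reached by $i$. We write $\OPT(S)$ for the least cost and $W(S)$ for the total weight of $S$. A test that sends all remaining items the same way can be deleted, so we always assume that each leaf is reached by exactly one item. We also assume that the whole instance has a search tree, and hence that every nonempty subset has one. We write $(A\mid B)$ for a cut that splits $A\cup B$ into a nonempty left part $A$ and a nonempty right part $B$.

This model covers both standard variants of the problem.
\begin{itemize}
\item In the \emph{successful variant}~\cite{AKKL02}, all items are keys and all boundaries are allowed.
\item In the \emph{full variant}~\cite{CGMY22}, gaps and keys alternate, starting and ending with a gap. The boundary just before each key is allowed (the test $q<x$). The boundary just after it (the test $q\le x$) may or may not be.
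\end{itemize}
\Cref{thm:comb,thm:gen} hold for each variant separately, and \cref{thm:alg} holds for the general model. The lower bounds refer to the word RAM with words of logarithmic length. We write $[\mathcal P]$ for the indicator of a statement $\mathcal P$, and residues are always nonnegative.

\section{An \texorpdfstring{\boldmath$\Omega(n^{3-\epsilon})$}{Omega(n\^(3-epsilon))} Conditional Lower Bound for Two-Way Search Trees}\label{sec:lower}

We rely on the following conjecture; see~\cite{ABV15}. Its case $k=3$ is the triangle detection hypothesis used in~\cite{BDGHJL24}.

\begin{conjecture}[Combinatorial Clique]\label{conj:clique}
For all $k\ge3$ and $\epsilon>0$, no combinatorial algorithm detects a $k$-clique in a $\nu$-vertex graph in $O(\nu^{k-\epsilon})$ time.
\end{conjecture}

\noindent As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication and related algebraic methods. The reduction itself is unconditional.

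\begin{theorem}\label{thm:reduction}
Fix $k\ge1$ and either variant. Let $G$ be a graph on $\nu$ vertices, with $\nu$ sufficiently large, and with integer edge weights of absolute value at most $P\ge1$. With $O(\nu^{k+3})$ arithmetic operations we can construct an instance with $n=\Theta(\nu^{k+3})$ items and positive integer weights at most $n^5P$. Its optimal cost determines whether $G$ has a $3k$-clique and, if so, the least weight of one.
\end{theorem}

Both lower bounds follow. \Cref{thm:gen} is immediate. For \cref{thm:comb}, take $P=1$ and $k\ge10/\epsilon$, where we may assume $\epsilon<1$. We then detect $3k$-cliques in time $O(\nu^{(k+3)(3-\epsilon)})\le O(\nu^{3k-1})$.

\thmComb*
\thmGen*

We prove \cref{thm:reduction} by way of an intermediate problem.

\begin{problem}[\rp]\label{prob:rp}
A \emph{program} is a sequence of instructions acting on an integer $z$, which starts at $0$. Below, $a$ and $\pi$ are integers and $\theta\ge1$ is a power of two.
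\begin{itemize}
\item $\op{add}(a)$: set $z:=z+a$.
\item $\op{test}(\theta)$: abort unless $z\bmod2\theta<\theta$.
\item $\op{fork}(\theta,\pi)$: choose $\theta'\in\{\theta,2\theta\}$, abort unless $z\bmod2\theta'<\theta'$, and set $z:=z+\theta'$. If $\theta'=2\theta$, pay the \emph{price} $\pi$.
\item $\op{double}$: set $z:=2z$.
\item $\op{halve}$: abort unless $z$ is even, and set $z:=z/2$.
\end{itemize}
The \emph{height} at a point of the program is the number of earlier $\op{double}$s minus the number of earlier $\op{halve}$s. It must stay nonnegative and end at $0$. A run is \emph{valid} if it does not abort and ends with $z=0$. Given a program that has a valid run, the goal is to find the least total payment of a valid run.
\end{problem}

The \emph{size} of a program counts $\theta$ for each $\op{test}$ or $\op{fork}$, and $1$ for each other instruction.

\subsection{From Programs to Search Trees}

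We first characterize the depth sequences of search trees. This is an analogue of the Kraft-type conditions for alphabetic codes~\cite{Yeung91}. Given depths $d_1,\dots,d_n$, define the \emph{length} $\ell_i=2^{-d_i}$ and the \emph{position} $x_i=\sum_{t<i}\ell_t$. Call item $i$ \emph{aligned} if $x_i$ is a multiple of $\ell_i$.

\begin{lemma}\label{lem:profile}
In the successful variant, there is a search tree with depths $d_1,\dots,d_n$ if and only if $\sum_i\ell_i=1$ and
\begin{equation}\label{eq:fit}
x_i\bmod 2\ell_i\le\ell_i\qquad\text{for all }i.
\end{equation}
The tree can be chosen so that only unaligned items are tested for equality, and so that at every cut the last item sent left is aligned.
\end{lemma}
\begin{proof}
In a search tree, the items reaching a node of depth $t$ have total length $2^{-t}$. Fix $i$, and consider the subtrees hanging off the path to its leaf. They are rooted at depths $1,\dots,d_i$. A subtree at depth $t<d_i$ is either one side of a cut or a single tested key. Its items therefore all lie on one side of $i$, and it contributes $0$ or $2^{-t}$ to $x_i$. Both are multiples of $2\ell_i$. The subtree at depth $d_i$ contributes at most $\ell_i$. This proves \eqref{eq:fit}.

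For the converse we use induction on $n$, the case $n=1$ being trivial. If some $x_i$ equals $1/2$, we cut just before item $i$. Otherwise some item has $x_i<1/2<x_i+\ell_i$. By \eqref{eq:fit}, the open interval $(x_i,x_i+\ell_i)$ contains no multiple of $2\ell_i$. Hence $\ell_i=1/2$, item $i$ is unaligned, and we test it for equality.

In both cases each child receives total length $1/2$, and the positions within a child differ from the old ones by $0$ or $1/2$. If a child has at least two items, their lengths are at most $1/4$. So \eqref{eq:fit} and alignment are preserved, and we recurse after doubling the lengths. The last item sent left at a cut ends at $1/2$, so it is aligned.
\end{proof}

\begin{lemma}\label{lem:compile}
Consider a program of size $\sigma$ and maximum height $E$, whose prices have absolute values summing to $\Pi$. With $O(\sigma)$ arithmetic operations we can construct an instance of either variant with $\Theta(\sigma)$ items and positive integer weights $O(\sigma^22^E(\Pi+1))$. Its optimal cost equals the least payment of a valid run plus a known constant.
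\end{lemma}

We prove the lemma in four steps.

\paragraph{Constructing the Items}
We give each item either one allowed length (a \emph{rigid} item) or two allowed lengths that differ by a factor of two (a \emph{flexible} item). Lengths will be normalized at the end. At height $e$ the \emph{unit} is $u=2^{-e}$. While scanning the program we keep a number $b\in\frac12\mathbb Z$, initially $0$, that does not depend on the run. The invariant is
\begin{equation}\label{eq:inv}
\text{total length of the items so far}=u\,(z+b).
\end{equation}
A \emph{padding item} is a rigid item of length $u/2$. Appending one increases $b$ by $1/2$. To \emph{pad until} a condition on $b$ holds is to append the least positive number of padding items that achieves it. Each instruction is translated into a round as follows.
\begin{itemize}
\item $\op{add}(a)$: set $b:=b-a$.
\item $\op{test}(\theta)$: pad until $b\equiv\frac12\pmod{2\theta}$, append a rigid item of length $u\theta$, and set $b:=b+\theta$.
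\item $\op{fork}(\theta,\pi)$: pad until $b\equiv\frac12\pmod{4\theta}$, and append a flexible item with lengths $u\theta$ and $2u\theta$ and price $\pi$.
\item $\op{double}$: set $u:=u/2$ and $b:=2b$.
\item $\op{halve}$: translate $\op{test}(1)$, pad until $b$ is an integer, and set $u:=2u$ and $b:=b/2$.
\end{itemize}
We call the items that are not padding \emph{decisive}. So far there are $O(\sigma)$ items, and their total length is at most $6\sigma$ for every choice of lengths. At the end $u=1$. Since a valid run exists, \eqref{eq:inv} gives $0\le b\le6\sigma$. Let $2^L$ be the power of two in $[12\sigma,24\sigma)$. We pad until $b=2^L$, which adds $\Theta(\sigma)$ items. Dividing all lengths by $2^L$ turns allowed lengths into \emph{allowed depths}.

\paragraph{Trees and Runs}
Choosing lengths for the flexible items is the same as making the choices in the forks. As long as the run has not aborted, $z$ is an integer and \eqref{eq:inv} holds. Padding items are then aligned, so they satisfy \eqref{eq:fit}. A decisive item of length $u\theta'$ has position congruent to $u(z+\frac12)$ modulo $2u\theta'$. It is therefore unaligned, and it satisfies \eqref{eq:fit} exactly when $z\bmod2\theta'<\theta'$. This is the condition under which its instruction does not abort. Finally, the lengths sum to $2^L$ exactly when the run ends with $z=0$.

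By \cref{lem:profile}, in the successful variant a choice of allowed depths is realized by a tree if and only if the corresponding run is valid.

\paragraph{The Full Variant}
We declare the decisive items to be keys. The first item, and every item directly after a decisive one, is padding, and we declare these to be gaps. We split every other padding item into a key followed by a gap, each rigid and of half the length. Gaps and keys now alternate as required.

A tree for this instance remains legal if all items become keys and all cuts are allowed. Splitting does not move the decisive items. So, by \cref{lem:profile}, a tree with allowed depths still gives a valid run.

Conversely, take a valid run and the tree that \cref{lem:profile} gives for the unsplit sequence. Only decisive items are tested for equality. Consider a cut, and let $s$ be the last item it sends left and $s'$ the first item it sends right. If $s'$ is decisive or split, it starts with a key, and we cut just before that key. Otherwise $s'$ directly follows a decisive key $x$. Since $s$ is aligned, $s\ne x$. Hence $s<x$, and we cut just before $x$. Finally, we replace the leaf of each split item by an equality test on its key. The result is a tree for the full variant with allowed depths.

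\paragraph{Choosing the Weights}
We force the allowed depths by the standard Lagrangian argument with Kraft's equality. Let $D_i$ be the smallest allowed depth of item $i$, and let $H=L+E+2$, so that $H\ge D_i$. Put $r_i=3\cdot2^{H-D_i}$ if $i$ is rigid, and $r_i=2\cdot2^{H-D_i}$ if it is flexible. The function $\rho_i(d)=r_id+4\cdot2^{H-d}$ satisfies
\[
\rho_i(d+1)-\rho_i(d)=r_i-2\cdot2^{H-d}.
\]
So $\rho_i$ is minimized exactly at the allowed depths, and at any other integer it is larger by at least $1$. Every tree has $\sum_i2^{-d_i}=1$. Hence $\sum_ir_id_i$ equals $C=\sum_i\rho_i(D_i)-4\cdot2^H$ if all depths are allowed, and is at least $C+1$ otherwise.

Let $\pi_i$ be the price of item $i$, with $\pi_i=0$ for rigid items. We set
\[
w_i=\Lambda r_i-\pi_i,\qquad\text{where }\Lambda=2n\Pi+1.
\]
These weights are positive and within the stated bound. In every tree $|\sum_i\pi_id_i|\le n\Pi$. So every tree with allowed depths is cheaper than every other tree. A flexible item pays its price exactly when $d_i=D_i$. Therefore a tree with allowed depths costs $\Lambda C-\sum_i\pi_i(D_i+1)$ plus the payment of its run. This proves \cref{lem:compile}.\qed

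\subsection{From Cliques to Programs}

We call a program fragment \emph{deterministic} if it has exactly one non-aborting execution from each state that satisfies its stated assumption.

\begin{lemma}\label{lem:branch}
Suppose that $y=\lfloor z/\theta\rfloor\bmod8$ is known to be one of two given residues $r_0,r_1$ with $r_1-r_0$ odd. For any $\pi$ there is a deterministic fragment of size $O(\theta)$ that adds $2\theta$ and pays $\pi$ if $y=r_1$, and adds and pays nothing if $y=r_0$.
\end{lemma}
\begin{proof}
Add $a\theta$, choosing $a$ so that $(r_1,r_0)$ becomes one of $(2,1)$, $(3,0)$, $(2,5)$ and $(3,4)$. These pairs cover all odd differences modulo $8$. Execute $\op{fork}(2\theta,\pi)$. Then require $y\bmod4\in\{2,3\}$, by executing $\op{add}(2\theta)$, $\op{test}(2\theta)$ and $\op{add}(-2\theta)$.

From $y\in\{2,3\}$, only the long step $4\theta$ is possible, and it passes the test. From $y\in\{0,1,4,5\}$, the short step $2\theta$ is possible and passes the test, whereas the long step aborts or fails the test. Finally subtract $(a+2)\theta$.
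\end{proof}

\begin{lemma}\label{lem:threshold}
Suppose that $v=z\bmod8\theta$ is known to be less than $\theta$, and let $0\le t<\theta$.
\begin{enumerate}
\item[(a)] For any multiple $a$ of $8\theta$, a deterministic fragment of size $O(\theta+|a|)$ adds $a\cdot[v\ge t]$ and pays nothing.
\item[(b)] For any $\pi$, a deterministic fragment of size $O(\theta)$ pays $\pi\cdot[v\ge t]$ and leaves $z$ unchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
We add $\theta-t$ at the start and subtract it at the end. After the addition, $\lfloor z/\theta\rfloor\bmod8=[v\ge t]$. \Cref{lem:branch} can be applied repeatedly, to either of the two cases, because their residues stay known and keep an odd difference.

For (a) with $a\ge0$, apply it $a/(2\theta)$ times to the case $v\ge t$, with price $0$. For $a<0$, apply it $|a|/(2\theta)$ times to the case $v<t$, and then add $a$. For (b), apply it once to the case $v\ge t$ with price $\pi$, apply it once to the other case with price $0$, and subtract $2\theta$.
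\end{proof}

\paragraph{Simulating a Stack}
Let $\beta$ be the power of two in $[\nu,2\nu)$. After adding isolated vertices, $G$ has vertex set $\{0,\dots,\beta-1\}$. Let $\phi(v,v')$ be the weight of the edge $vv'$ if it exists, and $9k^2P$ otherwise, including when $v=v'$. We will minimize the sum of $\phi$ over all pairs in a $3k$-tuple of vertices. If $G$ has a $3k$-clique, this minimum is the least weight of one. If not, the minimum exceeds $\binom{3k}2P$.

Let $Q=8\beta$. We store a stack of vertices $c_0,c_1,\dots$, with $c_0$ on top, as $z=\sum_sc_sQ^s$. Thus each cell has three zero bits above its content. We implement the following operations.

\begin{itemize}
\item $\op{guess}(s)$ turns $c_s=0$ into an arbitrary vertex. For $\theta=Q^s,2Q^s,\dots,(\beta/2)Q^s$ in this order, execute $\op{fork}(\theta,0)$ and $\op{add}(-\theta)$. Before each fork $z\bmod4\theta<\theta$. So both choices are possible, and they set the bit of value $\theta$ to $0$ or $1$.

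\item $\op{erase}(s)$ sets $c_s$ to $0$. For the same $\theta$ in decreasing order, execute $\op{add}(\theta)$, $\op{fork}(\theta,0)$ and $\op{add}(-3\theta)$. Before each fork, $\lfloor z/\theta\rfloor\bmod4$ is $1$ or $2$. In each case exactly one choice is possible, and it leads to $3$.

\item $\op{push}$ doubles $\log_2Q$ times and calls $\op{guess}(0)$. Its inverse $\op{pop}$ calls $\op{erase}(0)$ and halves $\log_2Q$ times.

\item $\op{match}(s)$, for $s\ge1$, aborts unless $c_s=c_0$. Since $c_0=\sum_{t=1}^{\beta-1}[c_0\ge t]$, we can subtract $c_0Q^s$ from $z$ by \cref{lem:threshold}(a) with $\theta=\beta$. Digit $s$ of $z$ is then $(c_s-c_0)\bmod Q$. We test that each of its bits is zero, and add $c_0Q^s$ back in the same way.

\item $\op{charge}$ pays $\phi(c_0,c_1)$. Let $\theta=\beta Q$, so that $v=z\bmod8\theta=c_1Q+c_0<\theta$. Define $f(c_1Q+c_0)=\phi(c_0,c_1)$ for all pairs of vertices, and $f=0$ on all other integers. Then $f(v)=\sum_{t=0}^{\theta-1}(f(t)-f(t-1))[v\ge t]$, and we pay each term by \cref{lem:threshold}(b).
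\end{itemize}
The operations $\op{guess}(s)$, $\op{erase}(s)$ and $\op{match}(s)$ have size $O(Q^{s+1})$, and $\op{match}(s)$ has size $\Omega(Q^{s+1})$. The operation $\op{charge}$ has size $O(Q^4)$, and its prices have total absolute value $O(k^2\nu^2P)$.

Two further operations are built from these. The first overwrites $c_{s'}$ by $c_s$, and the second pays $\phi(c_s,c_{s'})$.
\begin{align*}
\op{copy}(s,s')&:\quad\op{erase}(s');\ \op{guess}(s');\ \op{push};\ \op{match}(s+1);\ \op{match}(s'+1);\ \op{pop}.\\
\op{pay}(s,s')&:\quad\op{push};\ \op{match}(s+1);\ \op{push};\ \op{match}(s'+2);\ \op{charge};\ \op{pop};\ \op{pop}.
\end{align*}

\paragraph{Searching for a Clique}
Call the top $k$ cells the \emph{block}. We use three routines.
\begin{itemize}
\item $\op{fresh}$ pushes $k$ cells and calls $\op{pay}(s,s')$ for all $0\le s<s'<k$.
\item $\op{duplicate}$ repeats $\op{push};\ \op{match}(k)$ a total of $k$ times. This pushes a copy of the block.
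\item $\op{absorb}$ calls $\op{pay}(s,k)$ for all $s<k$, then $\op{copy}(s,s+1)$ for $s=k-1,\dots,0$, and then $\op{pop}$. This charges the cell beneath the block against the whole block, and then deletes that cell.
\end{itemize}
The program is
\[
\op{fresh};\ \op{duplicate};\ \op{fresh};\ \op{absorb}^k;\ \op{fresh};\ \op{absorb}^{2k};\ \op{pop}^k.
\]
Let $X$, $Y$ and $Z$ be the $k$-tuples chosen by the three calls of $\op{fresh}$. Read from the bottom, the stack evolves as
\[
X\ \to\ XX\ \to\ XXY\ \to\ XY\ \to\ XYZ\ \to\ Z\ \to\ \text{empty}.
\]
Every choice of $X,Y,Z$ gives a valid run, and every valid run arises in this way. The run pays $\phi$ exactly once for each pair of the $3k$ chosen entries.

\paragraph{Finishing the Proof}
The program makes $O(k^2)$ calls to the stack operations, and the deepest cell it addresses is $c_{k+2}$. Its size is therefore $\sigma=\Theta(\nu^{k+3})$. The stack never has more than $3k+2$ cells, so $2^E=O(\nu^{3k+2})$. Also $\Pi=O(\nu^2P)$. \Cref{lem:compile} gives $n=\Theta(\nu^{k+3})$ items with weights $O(\nu^{5k+10}P)$, which is at most $n^5P$ for large $\nu$. This proves \cref{thm:reduction}.\qed

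\section{\texorpdfstring{\boldmath$O(n^3)$}{O(n\^3)} Upper Bound}\label{sec:upper}

We now return to the general model and analyze \cref{alg:main}. We first define the quantities that it uses.

\begin{algorithm}[t]
\caption{Optimal two-way comparison search trees.}\label{alg:main}
\KwIn{Weights $w_1,\dots,w_n$, the keys, and the allowed boundaries}
Rank the keys, and tabulate $W(I_h)$ and $F(I_h)$ for all intervals $I$ and all $h$.\;
\For{each pair $e=(l,l')$ that occurs in a split}{
Compute the best layer $h_e(I)$ for all intervals $I\supseteq[l,l']$, using \cref{lem:mono}.\;}
\For{each interval $I$, in order of increasing length}{
Compute $\sav(I)$ and $\lambda(I)$ by \cref{lem:rec}, trying only the layer $h_e(I)$ for each $e$.\;}
Build the tree from the top down.\;
\end{algorithm}

\paragraph{Layers and Savings}
Give the gaps \emph{rank} $0$, and give the keys ranks $1,2,\dots$ in nondecreasing order of weight. The \emph{top key} of a set is its key of highest rank. The \emph{layer} $S_h$ consists of the items of $S$ with rank at most $h$. Let
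\[
F(S)=\sum_{\text{keys }x\in S}W\big(S_{\mathrm{rank}(x)}\big),\qquad \sav(S)=F(S)-\OPT(S).
\]
Here $F(S)$ is the cost of testing all keys of $S$ from the top down. The \emph{saving} $\sav(S)$ may be negative.

For distinct items $a$ and $b$, let $\mu(a,b)$ be the weight of the one with lower rank, and let it be $0$ if both are gaps. For disjoint sets put $\mu(A,B)=\sum_{a\in A,b\in B}\mu(a,b)$, and define the \emph{gain}
\begin{equation}\label{eq:gain}
g(A,B)=\mu(A,B)-W(A)-W(B)=F(A\cup B)-F(A)-F(B)-W(A\cup B).
\end{equation}
We use three facts repeatedly.
\begin{enumerate}
\item[(E)] If $|S|\ge2$ and $x$ is the top key of $S$, then $\sav(S)\ge\sav(S\setminus x)$. Equality holds exactly when some optimal tree starts by testing $x$. In particular, $\sav(S_h)$ is nondecreasing in $h$ over the nonempty layers.
\item[(C)] For a cut $(A\mid B)$ of $S$, we have $\sav(S)\ge g(A,B)+\sav(A)+\sav(B)$. Equality holds exactly when some optimal tree starts with this cut.
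\item[(M)] If $x\notin A\cup B$ is a key with $w_x\le W(B)$, then $g(A\cup x,B)\ge g(A,B)$. The same holds with the sides exchanged.
\end{enumerate}
Fact (E) follows from $F(S)=W(S)+F(S\setminus x)$, and (C) follows from \eqref{eq:gain}. For (M), the gain changes by $\mu(x,B)-w_x$. If $B$ has a key of higher rank than $x$, then $\mu(x,B)\ge w_x$. Otherwise $\mu(x,B)=W(B)$.

The next lemma is a form of the side-weight argument of~\cite{AKKL02,CGMY22}. We include a proof for our model.

\begin{lemma}\label{lem:root}
Let $|S|\ge2$, and let $x$ be the top key of $S$. Some optimal tree for $S$ starts either with the equality test on $x$ or with a cut whose two sides each weigh at least $w_x$.
\end{lemma}
\begin{proof}
We use induction on $|S|$. Take an optimal tree.

Suppose that its root tests a key $y\ne x$. If $S=\{x,y\}$, we test $x$ instead. Otherwise we may assume that the subtree for $S\setminus y$ starts as in the lemma. If it tests $x$, exchanging the two tests changes the cost by $w_y-w_x\le0$. If it is a cut with sides $X$ and $Y$, we make this cut first and then test $y$ on the side where it falls, say with $X$. The cost changes by $w_y-W(Y)\le0$. In both cases the new root is as required.

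Suppose that the root is a cut with sides $X\ni x$ and $Y$, where $W(Y)<w_x$. If $X=\{x\}$, we replace the cut by the test on $x$. Otherwise we may assume that the subtree for $X$ starts as in the lemma. If it tests $x$, moving this test to the root changes the cost by $W(Y)-w_x<0$. If it is a cut, let $X_1$ be its side farther from $Y$. Rotating this cut to the root changes the cost by $W(Y)-W(X_1)<0$. Both cases contradict optimality.
\end{proof}

\paragraph{Forgetting the Holes}
Fix $h$. For a left side $A$ with $A_h\ne\emptyset$, let $A^\circ$ be the part of $A$ up to and including the last item of $A_h$. For a right side $B$ with $B_h\ne\emptyset$, let $B^\circ$ be the part of $B$ from the first item of $B_h$ onward. Thus we strip the keys of rank above $h$ that are adjacent to the cut, and we keep all other items.

\begin{lemma}\label{lem:trim}
We have $\sav(A)\ge\sav(A^\circ)$ and, symmetrically, $\sav(B)\ge\sav(B^\circ)$.
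\end{lemma}
\begin{proof}
We use induction on $|A|$, and we may assume $A\ne A^\circ$. Then the top key $x$ of $A$ has rank above $h$, and $(A\setminus x)^\circ=A^\circ\setminus x$. If $\sav(A^\circ\setminus x)=\sav(A^\circ)$, which includes the case $x\notin A^\circ$, the claim follows from (E) and induction.

Otherwise $x\in A^\circ$ and $|A^\circ|\ge2$. By \cref{lem:root}, $A^\circ$ has an optimal first cut whose left side $X$ satisfies $W(X)\ge w_x$. Let $Y=A\setminus X$. The right side of this cut contains the last item of $A_h$, so it is $Y^\circ$. By (C), (M) and induction,
\[
\sav(A)\ge g(X,Y)+\sav(X)+\sav(Y)\ge g(X,Y^\circ)+\sav(X)+\sav(Y^\circ)=\sav(A^\circ).\qedhere
\]
\end{proof}

The following inequality is the heart of the algorithm. It credits a cut with the gain it would have after all keys of rank above $h$ are removed. At the same time it lets both subtrees collect savings from those keys, apart from the stripped ones.

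\begin{lemma}\label{lem:main}
Let $(A\mid B)$ be a cut of $S$, and let $A_h$ and $B_h$ be nonempty. Then
\[
\sav(S)\ge g(A_h,B_h)+\sav(A^\circ)+\sav(B^\circ).
\]
\end{lemma}
\begin{proof}
We use induction on $|S|$. If $S=S_h$, this is (C). Otherwise the top key $x$ of $S$ has rank above $h$, and by symmetry we may assume $x\in A$. If $\sav(A^\circ\setminus x)=\sav(A^\circ)$, we apply (E) and then the induction hypothesis to $S\setminus x$.

Otherwise, as in the previous proof, there is a cut $(X\mid Y)$ of $A$ with $Y_h\ne\emptyset$ such that
\begin{equation}\label{eq:child}
W(X)\ge w_x\qquad\text{and}\qquad\sav(A^\circ)=g(X,Y^\circ)+\sav(X)+\sav(Y^\circ).
\end{equation}

\emph{Case 1: $X=X_h$ and $W(X)<W(B_h)$.} Both $A_h$ and $B_h$ then weigh at least $w_x$. Repeated use of (M) gives $g(A,B)\ge g(A_h,B_h)$. The claim follows from (C) and \cref{lem:trim}.

\emph{Case 2: $X\ne X_h$ or $W(X)\ge W(B_h)$.} We make the cut $(X\mid Y\cup B)$ first, and apply the induction hypothesis to the cut $(Y\mid B)$. This gives
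\[
\sav(S)\ge g(X,Y\cup B)+\sav(X)+g(Y_h,B_h)+\sav(Y^\circ)+\sav(B^\circ).
\]
By \eqref{eq:child}, it remains to show that
\begin{equation}\label{eq:need}
g(X,Y\cup B)-g(X,Y^\circ)\ \ge\ g(A_h,B_h)-g(Y_h,B_h).
\end{equation}
Every item of $Y\cup B$ outside $Y^\circ\cup B_h$ is a key of weight at most $w_x\le W(X)$. So by (M), the left side of \eqref{eq:need} is at least
\[
g(X,Y^\circ\cup B_h)-g(X,Y^\circ)=\mu(X,B_h)-W(B_h)=\mu(X_h,B_h)+\big(|X\setminus X_h|-1\big)W(B_h).
\]
The right side equals $\mu(X_h,B_h)-W(X_h)$. The difference is therefore at least
\[
\big(|X\setminus X_h|-1\big)W(B_h)+W(X_h),
\]
which is nonnegative in this case.
\end{proof}

\paragraph{The Recurrence}
For an interval $I=[i,j]$, let $\lambda(I)$ be the least $h$ such that $I_h\ne\emptyset$ and $\sav(I_h)=\sav(I)$. A \emph{split} is a triple $(l,l',h)$ in which $l<l'$ are consecutive items of $[1,n]_h$ with an allowed boundary between them. We associate the following \emph{terms} with $I$, each with a value and a level.
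\begin{itemize}
\item If $I$ has at most one gap, let $b$ be its item of lowest rank. The \emph{base term} has value $\sav(\{b\})$ and level $\mathrm{rank}(b)$. This value is $w_b$ if $b$ is a key, and $0$ if it is a gap.
\item Each split $(l,l',h)$ with $i\le l<l'\le j$ gives a term with value
\[
g\big([i,l]_h,[l',j]_h\big)+\sav([i,l])+\sav([l',j])
\]
and level $\max\{h,\lambda([i,l]),\lambda([l',j])\}$.
\end{itemize}

\begin{lemma}\label{lem:rec}
The largest value of a term is $\sav(I)$, and the least level of a term with this value is $\lambda(I)$. If $|I_{\lambda(I)}|\ge2$, both are attained by a split with $h=\lambda(I)$.
\end{lemma}
\begin{proof}
A term of level $t$ has value at most $\sav(I_t)$. For the base term this is clear. For a split, apply \cref{lem:main} to $S=I_t$, with the allowed boundary between $l$ and $l'$. The stripped sides are $[i,l]_t$ and $[l',j]_t$. By the definition of the level, their savings are $\sav([i,l])$ and $\sav([l',j])$. Since $\sav(I_t)\le\sav(I)$, no value exceeds $\sav(I)$, and a term that attains it has level at least $\lambda(I)$.

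Now let $t=\lambda(I)$. If $I_t$ is a single item, the base term has value $\sav(I)$ and level $t$. Otherwise some optimal tree for $I_t$ starts with a cut. This is automatic if $I_t$ has no key, and otherwise it follows from \cref{lem:root}, (E) and the minimality of $t$. Let $l$ and $l'$ be the items of $I_t$ next to this cut. Then $(l,l',t)$ is a split, and
\[
\sav(I)=g\big([i,l]_t,[l',j]_t\big)+\sav([i,l]_t)+\sav([l',j]_t).
\]
By (E), the right side is at most the value of this split, which is at most $\sav(I)$. So equality holds throughout. In particular $\lambda([i,l])\le t$ and $\lambda([l',j])\le t$, and the split has level $t$.
\end{proof}

\paragraph{Choosing the Layers}
There are only $O(n^2)$ intervals, but there may be $\Theta(n^2)$ splits. We group the splits by their pair $e=(l,l')$. All items between $l$ and $l'$ have higher rank than both. So $e$ is determined by an endpoint of maximum rank and a direction: the other endpoint is the nearest item in that direction whose rank is no larger. Hence there are at most $2n$ pairs.

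The values of $h$ for which $(l,l',h)$ is a split form an interval $[\lo,\hi]$, where $\lo$ is the larger of the ranks of $l$ and $l'$. For $I=[i,j]\supseteq[l,l']$, let $h_e(I)$ be the least $h\in[\lo,\hi]$ that maximizes $g([i,l]_h,[l',j]_h)$. In \cref{lem:rec} it suffices to try this one layer for each pair, since it has the best value and, subject to that, the least level. The next proof follows Topkis's argument for supermodular functions~\cite{Topkis78}.

\begin{lemma}\label{lem:mono}
If $[l,l']\subseteq I\subseteq I'$, then $h_e(I)\le h_e(I')$.
\end{lemma}
\begin{proof}
For $U\subseteq[1,n]_{\hi}$, put $\gamma(U)=g(U\cap[1,l],U\cap[l',n])$. Since $\mu\ge0$, we have
\[
\gamma(U\cup U')+\gamma(U\cap U')\ge\gamma(U)+\gamma(U').
\]
Call $U$ \emph{feasible} for $I$ if $I_{\lo}\subseteq U\subseteq I_{\hi}$. The maximizers of $\gamma$ among feasible sets are closed under intersection. Let $U(I)$ be the smallest one, and let $t$ be the highest rank in it. Then $t\ge\lo$, since $U(I)$ contains $l$ and $l'$.

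We claim that $h_e(I)=t$. First, $I_t$ is a maximizer. If $t=\lo$, then $I_t=U(I)$. Otherwise, removing the top key $x$ from $U(I)$ strictly decreases $\gamma$. So the side $B$ opposite to $x$ satisfies $W(B)\ge\mu(x,B)>w_x$. Both sides thus weigh at least $w_x$, and by (M) we can add the remaining keys of $I_t$ without decreasing $\gamma$. Second, any layer $I_h$ with $h\in[\lo,\hi]$ that is a maximizer contains $U(I)$, so $h\ge t$. This proves the claim.

Now let $U=U(I)$ and $U'=U(I')$. The set $U\cup U'$ is feasible for $I'$, so $\gamma(U\cup U')\le\gamma(U')$. Hence $\gamma(U\cap U')\ge\gamma(U)$. The set $U\cap U'$ is feasible for $I$, so $U\subseteq U'$ by minimality. The lemma now follows from the claim.
\end{proof}

\paragraph{Time Bounds}
The tables $W(I_h)$ and $F(I_h)$ take $O(n^3)$ time, since increasing $h$ by one adds at most one key to $I_h$. By \eqref{eq:gain}, any gain $g([i,l]_h,[l',j]_h)$ of a split can then be evaluated in $O(1)$ time.

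For each pair $e$ we compute all the values $h_e$ by Knuth's telescoping scan~\cite{Knuth71}, applied to layers instead of roots. By \cref{lem:mono},
\[
h_e([i+1,j])\le h_e([i,j])\le h_e([i,j+1]).
\]
We replace the lower bound by $\lo$ if $i=l$, and the upper bound by $\hi$ if $j=n$. We process the intervals in decreasing order of $i+j$, so that both bounds are known, and scan the range between them. The range for $[i-1,j+1]$ starts where the range for $[i,j]$ ends. So all intervals with the same sum $i+j$ take $O(n)$ time together. This gives $O(n^2)$ time per pair and $O(n^3)$ time overall. The recurrence then takes $O(n)$ time per interval, and the optimal cost is $F([1,n])-\sav([1,n])$.

\paragraph{Building the Tree}
Given $I$ and $t\ge\lambda(I)$, we build an optimal tree for $I_t$ as follows. We test the keys of $I_t$ with rank above $h=\lambda(I)$, from the top down. These tests are optimal by (E). If one item remains, we stop. Otherwise we scan the $O(n)$ splits $(l,l',h)$ for one with value $\sav(I)$ and level $h$, which exists by \cref{lem:rec}. We make this cut, which is optimal by (C), and recurse on $[i,l]$ and $[l',j]$ with $t=h$. Starting from $[1,n]$ and the highest rank, this takes $O(n^2)$ time in total. We have proved the following.

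\thmAlg*

\section{Conclusion}
Optimal two-way comparison search trees can be computed in $O(n^3)$ time, and under the Combinatorial Clique Conjecture no combinatorial algorithm is polynomially faster. For such algorithms, two-way comparisons are therefore harder to optimize than three-way comparisons by a factor of $n^{1\pm o(1)}$. Two questions remain open. Can the algebraic methods of~\cite{AV26} be combined with our recurrence to give a truly subcubic algorithm for arbitrary weights? And can the cubic space of \cref{alg:main} be reduced to quadratic?

\end{document}
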